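# Hexapods with a configuration curve of large degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hexapod is a rigid platform joined to a base by six legs of fixed length. If it moves with one degree of freedom, its positions form a curve in $\mathbb P^{16}$ of degree at most $40$. We classify the hexapods having an irreducible curve of degree greater than $20$, assuming only that the six pairs of anchor points are affinely independent in $\mathbb R^6$. They all come from a possibly degenerate tetrahedron with isotropic faces. A general base carries exactly one such platform. It is a projective image of the base, it is given by a closed formula, and it has real self-motions of degree $28$ for a three-dimensional family of leg lengths. This proves the existence of liaison hexapods over a general base, conjectured by Gallet, Nawratil and Schicho.

## 1. Introduction

A *hexapod*, or *Stewart–Gough platform*, consists of platform points $a_1,\dots,a_6\in\mathbb R^3$, base points $b_1,\dots,b_6\in\mathbb R^3$ and leg lengths $d_1,\dots,d_6$. Its *configuration set* $K$ consists of the elements $g$ of the complexified group $\mathrm{SE}_3$ of direct isometries such that
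$$|g(a_i)-b_i|^2=d_i^2\qquad (i=1,\dots,6).$$
These are six conditions on a six-dimensional group, so $K$ is usually finite. Finding the exceptions is an open problem that goes back to Borel [Bor08] and Bricard [Bri06].

There is an embedding $\mathrm{SE}_3\subset\mathbb P^{16}$ of degree $40$ in which the six conditions are linear [Mou96, GNS15]. A *configuration curve* is a one-dimensional irreducible component of $K$, and its *degree* is that of its closure in $\mathbb P^{16}$. Graf von Bothmer, Gallet and Schicho [BGS20] organize the classification by the degree and the linear span of these curves. The results closest to ours are the following.

- **(L1)** In [BGS20], the rotational parts of configuration curves are classified under a hypothesis on the span that forces the degree to be at most $16$. The legs of the families considered there need not be real.
- **(L2)** There are line-symmetric hexapods of degree $12$ [Bor08, GNSS17], point-symmetric ones of degree $24$ [Die96, Naw14], and planar ones of degree $40$ with a redundant leg. See [BGS20, Section 1] for a longer list.
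- **(L3)** Gallet, Nawratil and Schicho [GNS17] bound the degree by $28$ under nondegeneracy assumptions, and propose *liaison hexapods* to attain the bound. Six general points of $\mathbb R^3$ determine a sextic on the Segre cubic threefold, their *Möbius curve*. Two quadrics through this sextic cut out a residual sextic. The authors conjecture that, for a general base, the residual sextic is the Möbius curve of a platform. They also conjecture that exactly one scaling of this platform, together with a three-dimensional set of leg lengths, produces a curve of degree $28$. They prove this for two special subfamilies and test it on random examples.

To our knowledge these conjectures have remained open. We obtain liaison hexapods as part of a classification of the mechanisms themselves in degree greater than $20$.

Call a hexapod *independent* if the six points $(a_i,b_i)\in\mathbb R^6$ are affinely independent. This does not depend on the position of the platform. The planar and point-symmetric hexapods in (L2) are not independent.

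The classification is expressed through *isotropic tetrads* (Definition 3.1). The basic example consists of two pairs of complex conjugate points $p_1,\dots,p_4$ spanning a tetrahedron whose faces are tangent to the absolute conic. Suppose that no four base points are coplanar, so that the base lies on a unique twisted cubic $C$. Let $E$ be a quadratic polynomial vanishing at the $b_i$ but not on $C$. An isotropic tetrad $T\subset C$ then defines a real projective transformation, given in barycentric coordinates by
$$\phi_T\Bigl(\sum_k\beta_kp_k\Bigr)=\frac{\sum_k E(p_k)\beta_kp_k}{\sum_k E(p_k)\beta_k}.$$

**Theorem 5.5.** *Every independent hexapod with a configuration curve of degree greater than $20$ is tetradic, in the sense of Definition 3.4. If no four base points are coplanar, this means that, after moving the platform,*

1. *$a_i=\phi_T(b_i)$ for an isotropic tetrad $T\subset C$, and*
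2. *$d_i^2-|a_i-b_i|^2$ is an affine function of $a_i-b_i$.*

*Conversely, for an independent hexapod satisfying (1), with general leg lengths satisfying (2), the set $K$ is an irreducible curve of degree $28$.*

Our second main result shows that this construction applies to almost every base.

**Theorem 6.2.** *For a general base there is, up to a direct isometry, exactly one platform that forms an independent hexapod with a configuration curve of degree greater than $20$. It is given by formula (6.2). After a general real translation of this platform, the hexapod with the resulting leg lengths has a real self-motion of degree $28$.*

Corollary 6.3 identifies these mechanisms with the liaison hexapods of (L3). We do not classify hexapods of degree at most $20$, or those that are not independent.

The main new tool is the isotropic tetrad. Such a tetrad lies on a circular cylinder in every real direction. Screw displacements about the axes of these cylinders form a four-dimensional family, and each of them moves the four points by the same distance. A residue identity on $C$ transfers the three resulting relations to the six legs. Only three conditions then remain on a four-dimensional variety.

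Section 2 writes the leg equations in quaternions. Section 3 introduces tetrads, and Section 4 studies the motions they produce. Section 5 contains the classification and Section 6 the construction. Appendix A treats Möbius curves. No proof depends on computer algebra.

## 2. Leg equations

**Notation.** The products $x\cdot y$, $x\times y$ and $|x|^2=x\cdot x$ are extended bilinearly to complex vectors. The *absolute conic* is $\Omega=\{|x|^2=0\}\subset\mathbb P^2$. A plane is *isotropic* if its normal lies on $\Omega$. The real points of an isotropic plane form a line. We write $[n]$ for the matrix of $x\mapsto n\times x$.

Identify $\mathbb C^4$ with the complex quaternions $q=(q_0,\mathbf q)$, and put $h=|q|^2$. We represent the isometry $x\mapsto qxq^{-1}+y$ by its Study parameters $(q,v)$, where $v=yq$. They satisfy $q\cdot v=0$ and $h\ne0$, and they are defined up to a common factor. Up to a linear change of coordinates, the embedding in $\mathbb P^{16}$ is given by the ten products $q_jq_k$, the six coordinates of $q\wedge v$, and $|v|^2$.

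The $i$-th leg equation is $\ell_i=0$, where
$$\ell_i=h\bigl(|g(a_i)-b_i|^2-d_i^2\bigr)=|v+qa_i-b_iq|^2-d_i^2h.\tag{2.1}$$
Put $u_i=a_i-b_i$. Since $qa_i-b_iq=(-\mathbf q\cdot u_i,\ q_0u_i+\mathbf q\times(a_i+b_i))$, we have
$$\begin{aligned}\ell_i={}&|v|^2+2u_i\cdot(q_0\mathbf v-v_0\mathbf q)-2(a_i+b_i)\cdot(\mathbf q\times\mathbf v)\\&+4(\mathbf q\times a_i)\cdot(\mathbf q\times b_i)-4q_0\,\mathbf q\cdot(a_i\times b_i)+(|u_i|^2-d_i^2)h.\end{aligned}\tag{2.2}$$

Differences of leg equations do not involve $|v|^2$. This is a standard starting point for elimination, as in [Hus96]. We need the following known degree (compare [GNS15]).

**Lemma 2.1.** *Omitting the coordinate $|v|^2$ embeds $\mathrm{SE}_3$ in $\mathbb P^{15}$ with closure of degree $20$.*

*Proof.* The remaining coordinates determine the rotation and the translation. For fixed $q$, the vectors $(\tau q_jq_k,\ q\wedge v)$ with $\tau\in\mathbb C$ and $v\in\mathbb C^4$ form a four-dimensional space. These spaces form a bundle $\mathcal V\cong\mathcal O(-2)\oplus T_{\mathbb P^3}(-2)$, whose projectivization maps birationally onto the closure. The Euler sequence gives $c(\mathcal V)=(1-H)^4$. The degree is the coefficient of $H^3$ in $(1-H)^{-4}$, which is $20$. ∎

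## 3. Isotropic tetrads

**Definition 3.1.** A *tetrad* is a subscheme $T\subset\mathbb C^3$ of length four, defined over $\mathbb R$ and not contained in a plane. Restriction identifies the space of affine functions with its coordinate ring $R_T$. For polynomials $\alpha,\beta$, let $\alpha*\beta$ be the affine function that agrees with $\alpha\beta$ on $T$.

For a vector $n$, let $\lambda_n$ be the linear form on $R_T$ with $\lambda_n(1)=0$ and $\lambda_n(x)=n$. Put $M(n)=\lambda_n(xx^t)$. We call $T$ *isotropic* if $\lambda_n(|n\times x|^2)=0$ for all $n$, that is, if
$$|n|^2\operatorname{tr}M(n)=n^tM(n)n.\tag{3.1}$$

This condition does not depend on the origin, because $\lambda_n(n\times x)=0$.

**Lemma 3.2.** *Four points spanning a tetrahedron with isotropic faces satisfy (3.1).*

*Proof.* Let $\nabla_k$ be the gradient of the barycentric coordinate belonging to the vertex $p_k$. Then $\lambda_n(\psi)=\sum_k(\nabla_k\cdot n)\psi(p_k)$.

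Suppose $\nabla_4\cdot n=0$, and place the origin at $p_1$. For $k\le3$ the vector $n\times p_k$ is a multiple of $\nabla_4$, so $|n\times p_k|^2=0$. Thus the cubic form $\lambda_n(|n\times x|^2)$ is divisible by $\nabla_4\cdot n$. By symmetry it has four pairwise nonproportional linear factors, so it is zero. ∎

**Lemma 3.3.** *Let $M$ be a linear map from $\mathbb R^3$ to real symmetric matrices that satisfies (3.1). Then $M$ belongs to exactly one isotropic tetrad $T$. In suitable Cartesian coordinates,*
$$M(n)=\tfrac12([n]S-S[n])$$
*for a diagonal matrix $S$, and $T$ has the equations*
$$x_jx_k=c_lx_l,\qquad x_j^2=c_kc_l\qquad(\{j,k,l\}=\{1,2,3\}),\tag{3.2}$$
*where $c\in\mathbb R^3$ and $c_1+c_2+c_3=0$. If $c\neq0$, then $T$ has no real point.*

*Proof.* The map $M\mapsto n^t(\operatorname{tr}M(n)\,I-M(n))n$ takes an $18$-dimensional space onto the $10$-dimensional space of cubics. Its kernel contains
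$$\tfrac12([n]S-S[n])+zn^t+nz^t$$
for all traceless symmetric $S$ and all $z\in\mathbb R^3$. These maps form an $8$-dimensional space: the trace determines $z$, and only scalar matrices commute with every $[n]$. They therefore exhaust the kernel.

Translating a tetrad by $z$ adds $zn^t+nz^t$ to $M(n)$. So we may assume $z=0$ and $S=\operatorname{diag}(S_1,S_2,S_3)$. Then $M(n)$ has zero diagonal and $M(n)_{jk}=c_ln_l$, where $c_3=(S_1-S_2)/2$ and cyclically.

The rules (3.2) define an associative algebra with basis $1,x_1,x_2,x_3$, because
$$(x_jx_k)x_l=c_1c_2c_3,\qquad x_j(x_jx_k)=c_kc_lx_k=(x_j^2)x_k.$$
This gives the required tetrad. On it $|x|^2=-\frac12|c|^2$, which proves the last assertion.

For uniqueness, note that $M$ determines each $x_j*x_k$ up to its constant term. That term is found by comparing the coefficients of $x_l$ in $(x_j*x_k)*x_l=x_j*(x_k*x_l)$, for any $l\neq j$. ∎

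**Definition 3.4.** A hexapod is *tetradic* if, after moving the platform by a direct isometry, there are an isotropic tetrad $T$ and a linear map $\omega\colon\mathbb R^3\to\mathbb R^6$ such that
$$\sum_i\omega_i(n)\,\alpha(a_i)\beta(b_i)=\lambda_n(\alpha\beta)\quad\text{for all affine functions }\alpha,\beta,\tag{3.3}$$
$$\sum_i\omega_i(n)\bigl(d_i^2-|u_i|^2\bigr)=0.\tag{3.4}$$

**Remark 3.5.** Condition (3.3) includes
$$\sum\omega_i(n)=0,\qquad \sum\omega_i(n)a_i=\sum\omega_i(n)b_i=n.$$
Hence the image $W$ of $\omega$ has dimension three, and $W^\perp$ contains $(\alpha(u_i))_i$ for every affine function $\alpha$. The three coordinates of the $b_i$ span a complement of $W^\perp$.

The hexapod is therefore independent exactly when the affine span of the $u_i$ is a plane. In that case $W^\perp$ consists of the vectors $(\alpha(u_i))_i$, and (3.4) says that $d_i^2-|u_i|^2$ is an affine function of $u_i$.

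## 4. Self-motions of tetradic hexapods

Throughout this section the hexapod is independent and satisfies (3.3) and (3.4). We use the coordinates of Lemma 3.3, and number the legs so that $u_1,u_2,u_3$ are affinely independent.

Equations (2.2), (3.3) and (3.4) give
$$\sum_i\omega_i(n)\ell_i=-4n\cdot(\mathbf q\times\mathbf v)-4\mathbf q^tM(n)\mathbf q=-4n\cdot\bigl(\mathbf q\times(\mathbf v-S\mathbf q)\bigr).$$
So $(\ell_i)_i\in W^\perp$ precisely on
$$Y=\{\mathbf q\times(\mathbf v-S\mathbf q)=0\}\subset\mathrm{SE}_3.$$
A vector of $W^\perp$ is determined by its first three entries. Hence
$$K=Y\cap\{\ell_1=\ell_2=\ell_3=0\}.\tag{4.1}$$

We use two parametrizations of $Y$. For $(q:s)\in\mathbb P^4$, put
$$\tilde v=(s,S\mathbf q),\qquad \kappa=q\cdot\tilde v=q_0s+\mathbf q\cdot S\mathbf q,\qquad v=\tilde v-\frac{\kappa}{h}q.$$
This identifies the open set $\{h\ne0,\ \mathbf q\ne0\}\subset\mathbb P^4$ with the complement of the translations in $Y$. The second parametrization is
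$$\gamma(y,\varepsilon)\colon\qquad q=(1,\varepsilon y),\qquad\mathbf v=y+\varepsilon Sy,\qquad v_0=-\mathbf q\cdot\mathbf v.$$
It is birational, and $\gamma(y,0)$ is the translation by $y$. In particular, $Y$ is irreducible of dimension four.

**Remark 4.1.** The real points of $Y$ are the screw displacements about the lines $\frac12n\times Sn+\mathbb Rn$, where $|n|=1$. These lines are the axes of the circular cylinders through $T$.

**Proposition 4.2.** *Let $y\in\mathbb R^3$ be nonzero and such that the vectors $y+u_i$ span $\mathbb R^3$. With leg lengths $d_i=|y+u_i|$, the hexapod has a real self-motion through the translation by $y$. The leg lengths so obtained contain a nonempty open subset of those satisfying (3.4).*

*Proof.* These leg lengths satisfy (3.4). Consider the squared lengths of the first three legs as functions of $(y,\varepsilon)$. At $\varepsilon=0$ their gradients with respect to $y$ are the independent vectors $2(y+u_i)$. This proves the last assertion.

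The implicit function theorem also gives a real arc $\gamma(y(\varepsilon),\varepsilon)$ on which these three lengths are constant. The arc is nonconstant because $y\neq0$, and it lies in $K$ by (4.1). ∎

To compute the degree, we introduce the following quadrics on $\mathbb P^4$:
$$Q_i=|\tilde v+qa_i-b_iq|^2-d_i^2h=s^2-2s\,\mathbf q\cdot u_i+(\text{a quadric in }q).$$
Since $q$ is orthogonal to $qa_i-b_iq$, we have $\ell_i=Q_i-\kappa^2/h$. In particular, every $Q_i-Q_j$ is a linear combination of $Q_1-Q_2$ and $Q_1-Q_3$. Let $o\in\mathbb P^4$ be the point $q=0$, and define the scheme
$$\mathcal B=\{h=\kappa=Q_1-Q_2=Q_1-Q_3=0\}\setminus\{o\}.$$
Its points are the *bonds* of the motion, in the terminology of [GNS15].

Recall that the quadric $\{h=0\}\subset\mathbb P^3$ is isomorphic to $\Omega\times\Omega$. Writing $q$ as a $2\times2$ matrix of rank one, one finds that the corresponding pair $(\mu,\mu')$ is characterized by $(qa)\cdot(bq)=(\mu\cdot a)(\mu'\cdot b)$.

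**Lemma 4.3.** *Assume that no three base points and no three platform points are collinear. Then:*

1. *The quadrics $h,\kappa,Q_1,Q_2,Q_3$ have no common zero.*
2. *The scheme $\mathcal B$ has length $14$, and forgetting $s$ embeds it in $\Omega\times\Omega$.*
3. *Over each local ring of $\mathcal B$, the tuples $(\mu\cdot a_i)_i$ and $(\mu'\cdot b_i)_i$ differ by a Möbius transformation.*

*Proof.* The maps $q\mapsto qa-bq$ are all the skew-symmetric endomorphisms of $\mathbb C^4$. So for $q\ne0$ the vectors $qa-bq$ fill $q^\perp$. Locally on $\{h=\kappa=0\}\setminus\{o\}$ we can therefore write $\tilde v=-(qa_0-b_0q)$ with regular $a_0,b_0$. Then
$$Q_i=-2\bigl(\mu\cdot(a_i-a_0)\bigr)\bigl(\mu'\cdot(b_i-b_0)\bigr).$$
At a given point, each factor vanishes for at most two indices $i$. On $\mathcal B$ all six $Q_i$ agree, so their common value is a unit. This proves (3). It also proves (1), since $Q_1(o)\neq0$.

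By (1), the four equations of $\mathcal B$ define a complete intersection of length $16$. The quadrics $\kappa$, $Q_1-Q_2$ and $Q_1-Q_3$ are linear in $s$, and their coefficients of $s$ are three independent real linear forms in $q$. Near $o$ they cut out a smooth curve with real tangent direction. On this curve $h$ vanishes to order exactly two, which leaves length $14$.

The only common zero of those three linear forms is real, so it is not on $h=0$. Hence $s$ is locally a regular function of $q$ on $\mathcal B$, and (2) follows. ∎

**Theorem 4.4.** *Under the assumption of Lemma 4.3, and for general leg lengths satisfying (3.4), the set $K$ is an irreducible curve of degree $28$.*

*Proof.* Fix one choice of leg lengths and put $\rho_i=\ell_i/h$. By (4.1), the sets $K$ for the various choices are fibres of $(\rho_1,\rho_2,\rho_3)\colon Y\to\mathbb C^3$.

We first show that the general fibre is irreducible. It suffices to prove that $L=\mathbb C(\rho_1,\rho_2,\rho_3)$ is algebraically closed in $\mathbb C(Y)$.

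On the divisor $\varepsilon=0$ we have $\rho_i=|y+u_i|^2-d_i^2$. There $\rho_1-\rho_2$ and $\rho_1-\rho_3$ are affine coordinates for the component of $y+u_1$ parallel to the plane of the $u_i$. The square of the normal component is
$$\Delta=\rho_1-P(\rho_1-\rho_2,\rho_1-\rho_3),$$
where $P$ is a quadratic polynomial with nondegenerate quadratic part. So the function field of this divisor is $L(\sqrt\Delta)$.

The valuation ring of the divisor contains $L$, and hence contains the algebraic closure of $L$ in $\mathbb C(Y)$. This closure therefore embeds in $L(\sqrt\Delta)$. If it is larger than $L$, then $\Delta$ is a square in $\mathbb C(Y)=\mathbb C(\mathbb P^4)$, and $h^2\Delta=\psi^2$ for a quadric $\psi$. But
$$h^2\Delta=hQ_1-\kappa^2-h^2P\Bigl(\frac{Q_1-Q_2}{h},\frac{Q_1-Q_3}{h}\Bigr)$$
is a nondegenerate quadratic form in $h,\kappa,Q_1,Q_2,Q_3$. By Lemma 4.3(1), these five quadrics and $\psi$ would define a finite morphism from $\mathbb P^4$ onto a smooth quadric fourfold. That fourfold contains two disjoint planes. Their preimages would be disjoint surfaces in $\mathbb P^4$, which is impossible.

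Now take general leg lengths, and consider
$$K'=\{Q_1=Q_2=Q_3,\ hQ_1=\kappa^2\}\subset\mathbb P^4.$$
By Lemma 4.3, this is a complete intersection curve of degree $16$ with no component in $h=0$. It does not contain the line $\mathbf q=0$, since that would require $d_i^2=|u_i|^2$. Generic smoothness and the preceding argument show that $K'$ is integral and birational to $K$.

On $K$ the coordinate $|v|^2$ is a linear combination of the other sixteen, and $q\wedge v=q\wedge\tilde v$. So the map from $K'$ to $\mathbb P^{16}$ is given by the linear system spanned by the $q_jq_k$ and $sq_1,sq_2,sq_3$. Its only base point is $o$.

In the chart $s=1$, a general member of this system meets $\{Q_1=Q_2=Q_3\}$ near $o$ in a smooth arc $\mathbf q=q_0^2z+O(q_0^3)$. Here $z$ is a general point of a line normal to the plane of the $u_i$. On this arc,
$$hQ_1-\kappa^2=\bigl(|z-u_1|^2-d_1^2\bigr)q_0^4+O(q_0^5),$$
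and the leading coefficient is nonzero. The degree of $K$ is therefore $2\cdot16-4=28$. ∎

## 5. The Classification Theorem

Consider an arbitrary independent hexapod, and put
$$\Gamma=\{\ell_1=\dots=\ell_6\}\subset\mathrm{SE}_3.$$
By (2.2), each $\ell_i-\ell_1$ is a linear form in $q\wedge v$ plus a quadric in $q$. The five linear forms are independent. Let $\sigma\in\bigwedge^2\mathbb R^4$ span their common kernel. Then $\Gamma$ is given by
$$q\wedge v=\Theta(q)+s\sigma\qquad\text{for some }s,$$
where $\Theta$ is a real quadratic map with values in $\bigwedge^2\mathbb R^4$.

A bivector has the form $q\wedge v$ exactly when its product with $q$ vanishes. So $\Gamma$ is the part $h\neq0$ of
$$\{q\wedge\Theta(q)+s\,q\wedge\sigma=0\}\subset\mathbb P(1,1,1,1,2),\tag{5.1}$$
and degrees are measured by $\mathcal O(2)$. The set $\Lambda=\{q\in\mathbb P^3:q\wedge\sigma=0\}$ is empty or a real line. For $e\in\mathbb C^4$ we define the cubic form $\Phi_e=e\wedge q\wedge\Theta(q)$.

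**Lemma 5.1.** *If $\Phi_e=0$ for a real point $e\in\Lambda$, then the hexapod is tetradic.*

*Proof.* Rotating the platform multiplies $q$ and $v$ on the right by a fixed quaternion, so we may assume $e=1$. Then the component of $\sigma$ in $\bigwedge^2\mathbb R^3\cong\mathbb R^3$ vanishes. The corresponding component $\boldsymbol\theta$ of $\Theta$ satisfies $\mathbf q\cdot\boldsymbol\theta=0$. Hence there is a real linear map $\omega$, with $\sum\omega_i=0$, such that
$$\sum_i\omega_i(n)\ell_i=-4n\cdot(\mathbf q\times\mathbf v-\boldsymbol\theta).$$

Comparison with (2.2) gives $\sum\omega_i(n)a_i=\sum\omega_i(n)b_i=n$. The right-hand side vanishes for $\mathbf q=n$. Taking the coefficients of $q_0^2$, $q_0$ and $1$ in turn, we obtain (3.4) and
$$n\cdot\sum_i\omega_i(n)\,a_i\times b_i=0,\qquad\sum_i\omega_i(n)\,(n\times a_i)\cdot(n\times b_i)=0.$$

The first identity says that the linear map $n\mapsto\sum\omega_i(n)a_i\times b_i$ is skew-symmetric. Translating the platform by $y$ adds $y\times n$ to this map and preserves all the other identities. We may therefore assume that the map is zero.

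Now $M(n)=\sum\omega_i(n)a_ib_i^t$ is symmetric, and the second identity is (3.1). Lemma 3.3 supplies a tetrad for which (3.3) holds. ∎

**Proposition 5.2.** *If an independent hexapod is not tetradic, then each configuration curve has degree at most $20$, and the sum $\delta$ of their degrees is at most $27$.*

*Proof.* Let $\delta_j$ be the total degree of the $j$-dimensional components of $\Gamma$. The degrees of the irreducible components of a linear section of a variety add up to at most the degree of that variety [Ful98, Example 12.3.1]. So Lemma 2.1 gives $\delta_1+\delta_2\le20$.

Curves in $K$ have the same degree in $\mathbb P^{15}$ as in $\mathbb P^{16}$. Since $h|v|^2=|q\wedge v|^2$, the set $K$ is cut out of $\Gamma$ by the quadric $h\ell_1$ of $\mathbb P^{15}$. A configuration curve is thus either a component of $\Gamma$, or a component of a proper quadric section of a two-dimensional component of $\Gamma$.

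For the first assertion it therefore suffices to bound the degree of each two-dimensional component by $10$. Moreover $\delta\le\delta_1+2\delta_2\le20+\delta_2$. In particular, both assertions hold if $\delta_2\le6$.

We use three observations about the projection of $\Gamma$ to $\mathbb P^3$.

- (i) Over a point outside $\Lambda$ there is at most one point of $\Gamma$. A nonempty fibre over a point of $\Lambda$ is a line. This line is not contained in $K$, because the coefficient of $s^2$ in $h\ell_1$ is $|\sigma|^2\ne0$.
- (ii) The cone in $\mathbb P(1,1,1,1,2)$ over a line has degree $2$. By (5.1), a curve of $\Gamma$ dominating a line other than $\Lambda$ has degree at most $3$.
- (iii) Let $Z$ be either $\mathbb P^3$ or a reduced surface meeting $\Lambda$ in a finite set. If the image of $\Gamma$ contains a dense subset of $Z$, we may assume that $q\wedge\Theta$ vanishes on $Z$.

To prove (iii), note that (5.1) defines $s$ as a section of $\mathcal O_Z(2)$ outside a subset of codimension at least two. The section extends because $Z$ is Cohen–Macaulay. It is then the restriction of a quadric $s_0$, and we replace $\Theta$ by $\Theta+s_0\sigma$.

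Suppose first that $\Gamma$ has a component of dimension at least three. By (i) it dominates $\mathbb P^3$. By (iii), $\Gamma$ is then the union of $\{s=0\}$ and the cone over $\Lambda$, so $\delta_2\le2$.

From now on $\dim\Gamma\le2$. Let $G$, of degree $m\geq0$, be a reduced equation of the union of the surfaces in $\mathbb P^3$ dominated by components of $\Gamma$. By (i), there is one two-dimensional component over each component of $G=0$. The only other possible one is the cone over $\Lambda$.

*Case 1: $G=0$ meets $\Lambda$ in a finite set.* By (iii), $q\wedge\Theta=G\varphi$ with $q\wedge\varphi=0$. The trivector $\varphi$ is nonzero because $\dim\Gamma\le2$. It is therefore nonconstant, so $m\le2$. The surface $G=s=0$ has degree $4m$. Thus each two-dimensional component has degree at most $8$, and $\delta_2\le4m+2$.

It remains to bound $\delta$ when $m=2$. Exactness of the Koszul complex gives $\varphi=q\wedge\sigma'$ for a constant bivector $\sigma'$. Since $\dim\Gamma\le2$, it is not a multiple of $\sigma$. Equation (5.1) becomes $q\wedge(G\sigma'+s\sigma)=0$.

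If every bivector of the pencil $\langle\sigma,\sigma'\rangle$ were decomposable, the corresponding lines would sweep out a plane. This plane would contain $\Lambda$ and lie in $G=0$, which is excluded in this case. So outside $G=s=0$, the set $\Gamma$ lies over at most two lines. By (i) and (ii), $\delta\le2\cdot10+2\cdot3=26$.

*Case 2: $\Lambda$ is a line contained in $G=0$.* The cubics $\Phi_e$ with $e\in\Lambda$ vanish on $\Gamma$, so they are divisible by $G$. By Lemma 5.1 they span a two-dimensional space. Hence $m\le2$.

For general $e\in\mathbb C^4$, the form $l=e\wedge q\wedge\sigma$ defines a general plane through $\Lambda$. Every two-dimensional component of $\Gamma$ is a component of the complete intersection
$$G=\Phi_e+sl=0,$$
which has degree $6m$. This settles $m=1$.

Let $m=2$. A one-dimensional component of $\Gamma$ that is not a fibre must lie over the line on which the forms $\Phi_{e'}/G$ with $e'\in\Lambda$ vanish. Hence $\delta\le2\cdot12+3=27$.

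If $G$ is reducible, each two-dimensional component has degree at most $6$. If $G$ is irreducible, the plane $l=0$ meets $G=0$ in a second line, and $\Phi_e$ vanishes on it. The cone over this line belongs to the complete intersection. The component over $G=0$ therefore has degree at most $12-2=10$. ∎

We now solve (3.3) for the anchor points. Assume that no four base points are coplanar, and let $C$ be the twisted cubic through them.

**Definition 5.3.** Let $E$ be a real quadratic polynomial vanishing at the $b_i$ but not on $C$. For an isotropic tetrad $T\subset C$, put
$$\phi_T=\frac{(E*x_1,\ E*x_2,\ E*x_3)}{E*1}.$$

The restriction of $E$ to $C$ is unique up to a factor and vanishes only at the $b_i$. A tetrad on a smooth curve has $c\ne0$ in (3.2), so it has no real point. Hence $E$ is a unit of $R_T$, and $\phi_T$ is a well-defined real projective transformation.

**Proposition 5.4.** *Let $T$ be an isotropic tetrad. A platform satisfies (3.3) for some $\omega$ if and only if $T\subset C$ and $a_i=\phi_T(b_i)$ for all $i$.*

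The "if" part uses the residue argument behind Gale duality on rational normal curves (see [EP00]). The "only if" part is in the spirit of the characterization of Reed–Solomon codes by small products [MZ15]. We prove both directly.

*Proof.* Parametrize $C$ as $x=p(t)/w(t)$, with real cubic polynomials and with $t=\infty$ a general point. Let $\tau_i$ be the parameter of $b_i$, and put $F=\prod(t-\tau_i)$. We may assume $E|_C=F/w^2$.

Suppose that $T\subset C$ is given by a quartic $f$, and write $\operatorname{Res}_f$ for the sum of the residues at its roots. The linear forms on $R_T$ that kill $1$ are
$$\psi\longmapsto\operatorname{Res}_f\frac{N\psi\,dt}{f},\qquad\deg N\le2.$$
For an affine function $\alpha$, let $A_\alpha$ be the polynomial of degree at most three with $A_\alpha\equiv F\alpha/w \pmod f$. By Definition 5.3,
$$\alpha(\phi_T(b_i))=A_\alpha(\tau_i)/A_1(\tau_i).\tag{5.2}$$

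Let $a_i=\phi_T(b_i)$, and put $\omega_i=-\dfrac{NwA_1}{fF'}(\tau_i)$. The form $NA_\alpha\,(w\beta)\,dt/(fF)$ is regular at infinity. The residue theorem gives
$$\sum_i\omega_i\,\alpha(a_i)\beta(b_i)=\operatorname{Res}_f\frac{NA_\alpha w\beta\,dt}{fF}=\operatorname{Res}_f\frac{N\alpha\beta\,dt}{f}.$$
This is (3.3).

Conversely, assume (3.3), with $T$ in the form (3.2). We complexify $W$.

*Step 1: a description of $W^\perp$.* We choose independent affine functions $\epsilon_1,\epsilon_2$ and maximal ideals $\mathfrak m_1,\mathfrak m_2\subset R_T$ such that $\epsilon_k*\mathfrak m_k=0$, and such that the platform points at which $\epsilon_k$ vanishes lie on a line. If $c\ne0$, take a pair of conjugate points of $T$ and conjugate socle elements at these points. If $c=0$, take the unique maximal ideal twice, and two general linear forms.

By (3.3) there are linear maps
$$\mathfrak m_k\longrightarrow W^\perp,\qquad\beta\longmapsto\bigl(\epsilon_k(a_i)\beta(b_i)\bigr)_i.\tag{5.3}$$
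We claim that they are isomorphisms. Put $J=\{i:\epsilon_k(a_i)\ne0\}$. If $\omega(n)$ vanishes on $J$, then $n=\sum\omega_i(n)a_i$ is parallel to the line just mentioned. So the projection of $W$ to $\mathbb C^J$ has dimension at least two.

If $|J|\le4$, the $b_i$ with $i\in J$ are affinely independent, and the image of (5.3) has codimension at most one in $\mathbb C^J$. This is impossible, because that image is orthogonal to $W$. Thus $|J|\ge5$. Hence (5.3) is injective, and the claim follows by comparing dimensions.

Since $(1,\dots,1)\in W^\perp$, no $\epsilon_k(a_i)$ vanishes, and no $b_i$ is a common zero of $\mathfrak m_k$.

*Step 2: the twisted cubic.* Put $z_i=\epsilon_1(a_i)/\epsilon_2(a_i)$. These numbers are not all equal, since the platform is not coplanar by Remark 3.5. Step 1 gives an isomorphism $\varrho\colon\mathfrak m_1\to\mathfrak m_2$ with $(\varrho\beta)(b_i)=z_i\beta(b_i)$.

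Suppose that $\varrho-z$ has a nonzero kernel for some $z\in\mathbb C$. If $z_i=z$, the image of $\varrho-z$ vanishes at $b_i$. Otherwise its kernel does. Rank zero would force all $z_i$ to equal $z$. Rank one or two would put the base in the union of a plane and a line, which contains at most five base points. So $\varrho$ has no eigenvector. In particular $\mathfrak m_1\ne\mathfrak m_2$, and $c\neq0$.

Choose $\beta_0\ne0$ with $\beta_0,\varrho\beta_0,\varrho^2\beta_0\in\mathfrak m_1$. The functions $\beta_j=\varrho^j\beta_0$ for $0\le j\le3$ are independent, since otherwise $\varrho$ would have an invariant subspace. In these homogeneous coordinates $b_i=(1:z_i:z_i^2:z_i^3)$. Thus the $z_i$ are the values of a parameter on $C$.

By (5.3), $W^\perp$ consists of the values of the quadratic polynomials at the $z_i$, multiplied by fixed nonzero weights. This description is unaffected by a change of parameter. Since $\sum P(\tau_i)/F'(\tau_i)=0$ for $\deg P\le4$, it follows that
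$$W=\{(\gamma_iN(\tau_i))_i:\deg N\le2\}\qquad\text{with all }\gamma_i\ne0.$$

*Step 3: the tetrad and the platform.* Let $\lambda^N$ be the form $\lambda_n$ corresponding to $N$. The pairing $\lambda_n(\alpha*\beta)$ is nondegenerate when $n$ is the $l$-th unit vector and $c_l\ne0$. So $R_T$ is Gorenstein and has finitely many minimal ideals. The pairing is degenerate exactly when $\lambda_n$ kills one of them, which happens on a finite union of proper subspaces.

As the point $t=\infty$ varies on $C$, the element $N=1$ traces a smooth conic in $\mathbb P(W)$. We may therefore assume that the pairing of $\lambda^1$ is nondegenerate.

For $\deg P\le3$, let $j(P)$ be the affine function that restricts to $P/w$ on $C$. Then (3.3) reads
$$\lambda^N\bigl(\alpha*j(P)\bigr)=\sum_i\gamma_i\frac{(NP)(\tau_i)}{w(\tau_i)}\,\alpha(a_i).\tag{5.4}$$
Define $\theta\in R_T$ by $\lambda^t(\alpha)=\lambda^1(\theta*\alpha)$. The right-hand side of (5.4) depends only on the product $NP$. Hence $j(tP)=\theta*j(P)$ for $\deg P\le2$. Since $j(w)=1$, we obtain $j(P)=P(\theta)/w(\theta)$.

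Thus $\theta$ generates $R_T$, and $x=p(\theta)/w(\theta)$. This says that $T$ is the subscheme of $C$ defined by the minimal polynomial $f$ of $\theta$.

Equation (5.4) also gives $\lambda^N(\alpha)=\lambda^1(N(\theta)*\alpha)$. So $\lambda^1$ kills $1,\theta,\theta^2$. After rescaling the $\gamma_i$, it is the form $\psi\mapsto\operatorname{Res}_f\psi\,dt/f$. The products $NP$ span the polynomials of degree at most five. Applying (5.4) to $F/(t-\tau_i)$ therefore yields
$$\gamma_i\frac{F'(\tau_i)}{w(\tau_i)}\,\alpha(a_i)=\operatorname{Res}_f\frac{A_\alpha\,dt}{(t-\tau_i)f}=-\frac{A_\alpha(\tau_i)}{f(\tau_i)}.$$
By (5.2), $a_i=\phi_T(b_i)$. ∎

**Theorem 5.5.** *Every independent hexapod with a configuration curve of degree greater than $20$ is tetradic. If no four base points are coplanar, this means that, after moving the platform,*

1. *$a_i=\phi_T(b_i)$ for an isotropic tetrad $T\subset C$, and*
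2. *$d_i^2-|a_i-b_i|^2$ is an affine function of $a_i-b_i$.*

*Conversely, for an independent hexapod satisfying (1), with general leg lengths satisfying (2), the set $K$ is an irreducible curve of degree $28$.*

*Proof.* The first assertion is Proposition 5.2. The second follows from Proposition 5.4 and Remark 3.5. Since $\phi_T$ is a projective transformation, no four points of a platform as in (1) are coplanar. So Theorem 4.4 gives the converse. ∎

## 6. Construction

It remains to find the isotropic tetrads on a given real twisted cubic $C$. Suppose that $C$ has three distinct points at infinity. Then it has a real parametrization
$$x(t)=x_\infty+\sum_{k=1}^3\frac{r_k}{t-t_k},$$
where $r_1,r_2,r_3$ is a basis of $\mathbb C^3$. Let $\xi_1,\xi_2,\xi_3$ be the dual basis, and put
$$w=\prod_k(t-t_k),\qquad L_k=\frac{w}{(t-t_k)\,w'(t_k)}.$$
We assume $|\xi_k|^2\ne0$ for all $k$. This says that no line joining two of the points at infinity is tangent to $\Omega$.

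**Proposition 6.1.** *The curve $C$ contains exactly one isotropic tetrad. Its equation is*
$$f=|\nu|^2,\qquad\text{where}\quad\nu(t)=\sum_kL_k(t)\frac{\xi_k}{|\xi_k|^2}.\tag{6.1}$$

*Proof.* The vector polynomial $\nu$ is real of degree two. So $f$ is a real quartic, and $f(t_k)=1/|\xi_k|^2\ne0$. Hence $f$ defines a tetrad.

Suppose that $f$ has distinct roots, and let $\tau$ be one of them. The face opposite to $x(\tau)$ is given by the affine function that restricts to $f/((t-\tau)w)$ on $C$. By partial fractions, its gradient is
$$\sum_k\frac{f(t_k)\,\xi_k}{(t_k-\tau)\,w'(t_k)}=-\frac{\nu(\tau)}{w(\tau)}.$$
The face is isotropic because $f(\tau)=0$, so Lemma 3.2 applies.

The roots are distinct for general data. For example, orthonormal $r_k$ and $t_k=-1,0,1$ give $f=\frac32t^4-\frac32t^2+1$. By continuity, (3.1) holds in all cases.

For uniqueness, let $k\ne l$. The product $(\xi_k\cdot x)(\xi_l\cdot x)$ agrees on $C$ with an affine function. Hence $\xi_k^tM(n)\xi_l$ is the same for all tetrads on $C$. The maps $M$ of two such tetrads therefore differ by $\sum_kl_k(n)r_kr_k^t$, with linear forms $l_k$. If both tetrads are isotropic, then
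$$\sum_kl_k(n)\,|n\times r_k|^2=0.$$

The conic $|n\times r_k|^2=0$ is the union of the tangents from $r_k$ to $\Omega$. No tangent passes through two of the $r_k$, and no point lies on three tangents. So the three conics have no common point. They form a regular sequence and have no linear syzygy. Thus all $l_k$ vanish, and the two tetrads agree by Lemma 3.3. ∎

Now let $b_i=x(\tau_i)$ be six distinct real points of $C$, and put
$$F=\prod_i(t-\tau_i),\qquad N_0=\sum_kF(t_k)\,|\xi_k|^2L_k,\qquad\eta_k=|\xi_k|^2\,(F-fN_0)'(t_k).$$
We call a base *general* if it arises in this way, with all $N_0(\tau_i)\ne0$ and all $\eta_k\ne0$. For such a base define
$$a_i=b_i+\frac1{N_0(\tau_i)}\sum_{k=1}^3\eta_kL_k(\tau_i)\,r_k.\tag{6.2}$$

**Theorem 6.2.** *All bases outside a proper algebraic subset of $\mathbb R^{18}$ are general. For a general base there is, up to a direct isometry, exactly one platform that forms an independent hexapod with a configuration curve of degree greater than $20$, namely (6.2). After a general real translation of this platform, the hexapod with the resulting leg lengths has a real self-motion of degree $28$.*

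*Proof.* We use the notation of (5.2), and write $A_x=(A_{x_1},A_{x_2},A_{x_3})$. The defining congruences give
$$F=wA_1+fN,\qquad wA_x-pA_1=fU,$$
where $N$ and the vector $U$ have degree at most two. Evaluation at the $t_k$ shows that $N=N_0$ and
$$U(t_k)=-|\xi_k|^2\,w'(t_k)A_1(t_k)\,r_k=-\eta_kr_k.$$

Fix $C$. Since $w$ and $f$ are coprime, $(A_1,N_0)\mapsto wA_1+fN_0$ is a linear isomorphism onto the polynomials of degree at most six. So for general $F$, the polynomials $w$, $A_1$ and $N_0$ are pairwise coprime. Then $N_0(\tau_i)\neq0$ and $\eta_k\neq0$. A general twisted cubic satisfies our assumptions on $C$, so the first assertion follows.

At $\tau_i$ we have $wA_1=-fN_0$, and $f(\tau_i)\ne0$ because the tetrad has no real point. Thus $\phi_T(b_i)$ is a finite point, and
$$\phi_T(b_i)-b_i=\frac{fU}{wA_1}(\tau_i)=-\frac{U(\tau_i)}{N_0(\tau_i)}.$$
This is (6.2).

Since no $\eta_k$ vanishes, the coordinates of the $u_i$ span a three-dimensional subspace of $\mathbb R^6$. The hexapod is therefore independent by Remark 3.5. Existence and uniqueness now follow from Theorem 5.5 and Proposition 6.1. The last assertion follows from Proposition 4.2 and Theorem 4.4. ∎

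**Corollary 6.3.** *Let $b$ be a sufficiently general base, and let $a$ be the platform (6.2).*

1. *The Möbius curve of $a$ is residual to that of $b$ in the sense of (L3).*
2. *Among the scaled platforms $za$, with $z\in\mathbb R\setminus\{0\}$, only $a$ admits configuration curves of total degree $28$.*
3. *The vectors $(d_i^2)$ for which it does so are dense in a three-dimensional affine space.*

*Proof.* Assertion (1) is Proposition A.1 below. Scaling preserves independence. If the total degree is $28$, then Propositions 5.2, 5.4 and 6.1 show that $za$ is directly congruent to $a$. Comparing oriented volumes gives $z=1$. The leg lengths must then satisfy (3.4), and Theorem 4.4 gives (3). ∎

**Remark 6.4.** These are the properties of liaison hexapods predicted in [GNS17]. There the scaling factor and the leg lengths are sought as solutions of linear tangency conditions that force a curve of degree $28$. We have stated (2) and (3) in terms of the curve itself, and we do not use those conditions.

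## Appendix A. Möbius curves

We recall the following from [GNS17, Section 1.2]. The moduli space $M_6$ of six ordered points on $\mathbb P^1$ is the Segre cubic in $\mathbb P^4$. Let $b$ be a noncoplanar sextuple with no three points collinear. The map
$$m_b\colon\Omega\to M_6,\qquad\mu\mapsto[(\mu\cdot b_i)_i],$$
is given by forms of degree six on $\Omega\cong\mathbb P^1$. It is birational onto a sextic, the *Möbius curve* of $b$.

**Proposition A.1.** *Let $b$ be sufficiently general, and let $a$ be the platform (6.2). The two Möbius curves are distinct, and every quadric containing that of $b$ contains that of $a$. Consequently, if two such quadrics cut $M_6$ in a curve, this curve is the union of the two Möbius curves.*

*Proof.* We first show that $m_b$ is a closed embedding. If $m_b(\mu)=m_b(\mu')$ with $\mu\ne\mu'$, then the $b_i$ satisfy a nontrivial equation that is bilinear in $(1,\mu\cdot x)$ and $(1,\mu'\cdot x)$. If $m_b$ is not immersive at $\mu$, with tangent vector $\mu'$, then $\mu'\cdot b_i$ is a polynomial of degree at most two in $\mu\cdot b_i$. These equations define families of surfaces with five and four parameters respectively. Six general points lie on none of these surfaces.

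By Lemma 4.3, the fibre product of $m_a$ and $m_b$ contains the scheme $\mathcal B$ of length $14$. Since $m_b$ is a closed embedding, $\mathcal B$ embeds in the source of $m_a$. A quadric containing $m_b(\Omega)$ pulls back under $m_a$ to a binary form of degree $12$ vanishing on $\mathcal B$. This form must be zero.

Suppose that the two curves coincide. Then $m_b^{-1}m_a$ is an automorphism of $\Omega$, induced by some $R\in\mathrm{SO}_3(\mathbb C)$. It sends the two zeros of $\mu\cdot(a_i-a_j)$ to those of $\mu\cdot(b_i-b_j)$. So $R(a_i-a_j)$ is parallel to $b_i-b_j$ for all $i,j$. Thus $b$ is an affine image of $a$, which contradicts independence.

The last assertion follows because the complete intersection has degree $12$. ∎
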